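\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf A short proof of optimal $BV^s$ regularity for all time for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns a theorem of Ghoshal, Guelmame, Jana and Junca: for the flux $|u|^{p+1}/(p+1)$, with or without a linear source term, some entropy solution lies at every positive time in $BV^{1/p}$ and in no smaller space $BV^{1/p+\e}$. We prove it by separation of variables. The solution is a positive function of time multiplied by its own initial data, so its regularity never changes. No wave interaction, Lax--Ole\u{\i}nik formula or smoothing theorem is needed. A second short argument gives their extension to general degenerate fluxes without assuming convexity. This also removes the parity restriction from their multi-dimensional result.
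\end{abstract}

\tableofcontents

\section{Introduction}

A uniformly convex flux turns bounded data into entropy solutions of locally bounded variation, as Lax and Ole\u{\i}nik discovered \cite{Lax,O57}. When the convexity degenerates, only a fraction of a derivative is gained. This gain can be measured in Sobolev spaces \cite{LPT} or in the fractional $BV$ spaces $BV^s$ \cite{BGJ,EM}. Our purpose is to give an elementary reason why the exponent $s$ does not improve, however long one waits.

Consider the Cauchy problem
\begin{align}
\pa_t u+\pa_x f(u)&=\alpha(t)\,u &&\text{for } x\in\R,\ t>0,\label{eq}\\
u(x,0)&=u_0(x) &&\text{for } x\in\R,\label{data}
\end{align}
where $f\in C^1(\R)$ and $\alpha\in L^\infty(0,\infty)$. Conservation laws correspond to $\alpha\equiv0$. The model degenerate flux is the power law
\begin{equation}\label{power}
f(u)=\frac{|u|^{p+1}}{p+1},\qquad p\geq1,
\end{equation}
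for which bounded data are regularized into $BV^s_{loc}$ with $s=1/p$ \cite{BGJ,GGJJ}. Examples limiting the regularity on a bounded time interval are due to Cheng \cite{Cheng}, De Lellis and Westdickenberg \cite{DW}, and Castelli and Junca \cite{CJ}. Adimurthi, Ghoshal and Veerappa Gowda \cite{AGV} found solutions that never enter $BV$. These works lead to the following question.
\begin{equation}\tag{\textbf{Q}}\label{Q}
\parbox{12.5cm}{\emph{Can a compactly supported entropy solution stay in $BV^s$, and outside every $BV^{s+\e}$ with $\e>0$, at all positive times?}}
\end{equation}

Ghoshal, Guelmame, Jana and Junca \cite{GGJJ} proved that it can. For the flux \eqref{power} they juxtapose the single shock packets of \cite{AGG}. Each packet is assembled from three Riemann problems. The time at which its waves meet is computed, the packet is described before and after that time, and the parameters are tuned so that these times tend to infinity. Membership in $BV^s$ is deduced from a general smoothing theorem, which rests on a Lax--Ole\u{\i}nik formula for \eqref{eq}. For more general convex fluxes they solve a nonlinear system for the two states of each packet, and confine the shock by a variational argument.

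The other closely related work is that of Ghoshal and Jana \cite{GJ}. For $\alpha\equiv0$ and possibly non-convex $C^2$ fluxes, they prove failure of $BV$ and of fractional Sobolev regularity for all time. They use finite speed of propagation and data that oscillate on one side of the degenerate state.

This note contains the following.
\begin{itemize}
\item We answer \eqref{Q} for the flux \eqref{power} and any $\alpha$ by a solution of the form
\[
u(x,t)=A(t)\,u_0(x),\qquad A(t)>0.
\]
This is Theorem \ref{thm:main}, which contains the main results \cite[Theorems 3.1 and 3.2]{GGJJ}. Both the regularity and its optimality are read off $u_0$. The only fact taken from the theory of conservation laws is uniqueness.
\item We recover the result for general fluxes \cite[Theorem 3.4]{GGJJ} from the $L^1$ comparison principle and the balance of mass, without computing any solution. This is Theorem \ref{thm:general}. Convexity and superlinear growth are not required, and the solution is also shown to lie in the critical space.
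\item We deduce the multi-dimensional result \cite[Corollary 4.1]{GGJJ} for even as well as odd degeneracy.
\end{itemize}

The profile $u_0$ is a sawtooth. Its teeth have the classical shape of decaying periodic waves \cite{Lax}, which is also the shape that the packets of \cite{AGV,GGJJ} reach after their interactions. Our contribution is to take this final shape as the initial data. Teeth of all sizes then carry the same time factor, and no evolution is left to study. The smoothing theorem for arbitrary data \cite[Theorem 3.3]{GGJJ} and the results of that paper on systems are neither used nor reproved.

Section \ref{sec:def} fixes the definitions. The one-dimensional theorems are proved in Section \ref{sec:1D}, and the multi-dimensional corollary in Section \ref{sec:mD}.

\section{Fractional $BV$ spaces and entropy solutions}\label{sec:def}

\begin{definition}[$BV^\sigma(\R)$, \cite{BGJ}]
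For $\sigma>0$ and $v:\R\to\R$, set
\[
TV^\sigma v=\sup\Big\{\sum_{i=1}^k|v(y_i)-v(y_{i-1})|^{1/\sigma}\ :\ k\geq1,\ y_0<\dots<y_k\Big\}.
\]
If $v$ is only defined almost everywhere, take the infimum over its representatives. We write $v\in BV^\sigma(\R)$ when $TV^\sigma v<\infty$, and $TV=TV^1$.
\end{definition}

Exponents $\sigma>1$ are allowed so that the theorems below cover $p=1$. We use two elementary estimates. The first is the standard way to obtain $BV^s$ bounds \cite{BGJ,EM}: for $p\geq1$,
\begin{equation}\label{upper}
TV^{1/p}v\leq 2^{p-1}\,TV\big(|v|^{p-1}v\big).
\end{equation}
It follows from $|a-b|^p\leq2^{p-1}\big||a|^{p-1}a-|b|^{p-1}b\big|$, which holds by superadditivity of $z\mapsto z^p$ on $[0,\infty)$ if $ab\geq0$, and by its convexity if $ab<0$. Second, if the open intervals $J_n$ are pairwise disjoint, then choosing two points in each gives
\begin{equation}\label{lower}
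TV^\sigma v\geq\sum_n\big(\osc_{J_n}v\big)^{1/\sigma},
\end{equation}
where $\osc$ is the essential supremum minus the essential infimum.

\begin{definition}
An entropy solution of \eqref{eq}--\eqref{data} on $[0,T]$ is a bounded function $u\in C([0,T];L^1_{loc}(\R))$ with $u(\cdot,0)=u_0$ such that
\begin{equation}\label{entropy}
\pa_t\eta(u)+\pa_x\psi(u)-\alpha\,u\,\eta'(u)\leq0\quad\text{in }\mathcal D'(\R\times(0,T))
\end{equation}
whenever $\eta\in C^1(\R)$ is convex and $\psi'=\eta'f'$. When no interval is mentioned, this is required for every $T>0$.
\end{definition}

The choices $\eta(u)=\pm u$ give \eqref{eq}. Throughout, $z_+=\max(z,0)$ and
\[
\beta(t)=\int_0^t\alpha(\tau)\,d\tau .
\]
We recall the classical well-posedness theorem.

\begin{proposition}[Kru\v{z}kov, \cite{K}]\label{prop:K}
For every $u_0\in L^\infty(\R)$ and $T>0$, problem \eqref{eq}--\eqref{data} has a unique entropy solution on $[0,T]$. Two entropy solutions $u,v$ satisfy
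\begin{equation}\label{comparison}
\int_\R(u-v)_+(x,t)\,dx\leq e^{\beta(t)}\int_\R(u_0-v_0)_+\,dx .
\end{equation}
\end{proposition}

In \cite{K} the coefficients are smoother, but the extension is standard. In the doubling of variables, the only additional error is bounded by a constant times $|\alpha(t)-\alpha(t')|$, and it disappears by continuity of translations in $L^1_{loc}$. Existence follows by mollifying $f$ and $\alpha$, since the $L^\infty$ bound and the $L^1_{loc}$ moduli of continuity are uniform. For Theorem \ref{thm:main} we need only the uniqueness.

\section{Exact regularity for scalar 1-D entropy solutions}\label{sec:1D}

We begin with the power-law flux, treating conservation laws and balance laws together.

\begin{theorem}\label{thm:main}
Let $f(u)=|u|^{p+1}/(p+1)$ with $p\geq1$, and let $s=1/p$. There is a compactly supported $u_0\in L^\infty(\R)$ such that, for every $\alpha\in L^\infty(0,\infty)$, the entropy solution of \eqref{eq}--\eqref{data} is
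\begin{equation}\label{separated}
u(x,t)=A(t)\,u_0(x),\qquad A(t)=e^{\beta(t)}\Big(1+\int_0^te^{p\beta(\tau)}\,d\tau\Big)^{-s},
\end{equation}
and satisfies
\begin{equation}\label{sharp}
TV^s u(\cdot,t)<\infty=TV^{s+\e}u(\cdot,t)\quad\text{for all }t\geq0\text{ and }\e>0.
\end{equation}
\end{theorem}

In particular, the support does not depend on time. For $\alpha\equiv0$ the solution is $(1+t)^{-s}u_0(x)$, which is bounded on $\R\times[0,\infty)$. We shall use the familiar fact that solutions with disjoint supports can be added.

\begin{lemma}\label{lem:sum}
Let $u_n$ be uniformly bounded entropy solutions on $[0,T]$, and let $J_n$ be pairwise disjoint intervals such that $u_n=0$ a.e.\ outside $J_n\times[0,T]$. Then $u=\sum_nu_n$ is an entropy solution on $[0,T]$.
\end{lemma}

\begin{proof}
The series converges in $L^1_{loc}(\R)$ uniformly in $t$, which gives continuity in time. Normalize $\eta(0)=\psi(0)=0$. For $G(z)=\eta(z)$, $\psi(z)$ or $z\eta'(z)$, we have $G(u)=\sum_nG(u_n)$ a.e., with uniformly bounded partial sums. Hence the inequalities \eqref{entropy} can be summed.
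\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{GGJJ}, take the lengths
\begin{equation}\label{lengths}
\ell_n=\frac1{n\log^2(n+1)},\qquad\text{so that}\quad\sum_{n\geq1}\ell_n<\infty=\sum_{n\geq1}\ell_n^{\theta}\quad\text{for }0<\theta<1.
\end{equation}
Place disjoint intervals $J_n=(x_n-\ell_n,x_n+\ell_n)$ side by side in a bounded interval, and set
\[
u_0=\sum_{n\geq1}\phi_n,\qquad \phi_n(x)=\sgn(x_n-x)\,\big(\ell_n-|x-x_n|\big)_+^{s}.
\]

\noindent\textbf{Step 1:} \emph{$A(t)u_0(x)$ is the entropy solution.}
For $x\neq x_n$ we have $f(\phi_n)=(\ell_n-|x-x_n|)_+^{1+s}/(p+1)$, hence $(f(\phi_n))'=s\phi_n$. Also $A(0)=1$ and $A'+sA^{p+1}=\alpha A$ a.e. Therefore $u_n(x,t)=A(t)\phi_n(x)$ satisfies
\[
\pa_tu_n+\pa_xf(u_n)=(A'+sA^{p+1})\,\phi_n=\alpha u_n\quad\text{for }x\neq x_n.
\]
The function $A$ is locally Lipschitz, and $\phi_n$ is absolutely continuous up to $x_n$ on each side. So the chain rule applies on both sides of the line $x=x_n$. Across this line, $u_n$ jumps from $c=A(t)\ell_n^s$ to $-c$. Thus
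\[
\pa_t\eta(u_n)+\pa_x\psi(u_n)-\alpha\,u_n\eta'(u_n)=\big(\psi(-c)-\psi(c)\big)\,\delta_{x=x_n}.
\]
Since $f'$ is odd and $\eta'$ is non-decreasing,
\[
\psi(-c)-\psi(c)=-\int_0^c\big(\eta'(z)-\eta'(-z)\big)\,z^p\,dz\leq0.
\]
So each $u_n$ is an entropy solution. Lemma \ref{lem:sum} and uniqueness give \eqref{separated}.

\medskip
\noindent\textbf{Step 2:} \emph{Regularity.}
Since $TV^\sigma u(\cdot,t)=A(t)^{1/\sigma}\,TV^\sigma u_0$ and $0<A(t)<\infty$, it suffices to consider $u_0$. The function $|\phi_n|^{p-1}\phi_n$ rises linearly from $0$ to $\ell_n$, jumps to $-\ell_n$, and returns linearly to $0$. Its total variation is $4\ell_n$. Moreover $\osc_{J_n}u_0=2\ell_n^s$. By \eqref{upper}, \eqref{lower} and \eqref{lengths},
\[
TV^su_0\leq2^{p+1}\sum_n\ell_n<\infty,\qquad TV^{s+\e}u_0\geq\sum_n\ell_n^{s/(s+\e)}=\infty.\qedhere
\]
\end{proof}

This completes the answer to \eqref{Q}. Separation of variables depends on the homogeneity of the flux. We now give an independent argument for any $f\in C^1(\R)$ satisfying the following hypothesis.
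\begin{itemize}
\item[(H)] $f'\geq0$ on $[0,\infty)$, and there are $p\geq1$ and $C,r>0$ such that $f'(u)\leq Cu^p$ for $0\leq u\leq r$.
\end{itemize}

\begin{theorem}\label{thm:general}
Assume \textup{(H)}, and let $s=1/p$ and $\alpha\in L^\infty(0,\infty)$. There is a compactly supported $u_0$, with $0\leq u_0\leq r$, whose entropy solution $u$ is non-negative and satisfies \eqref{sharp}. Moreover, for every $t\geq 0$, the function $u(\cdot,t)^p$ has compact support and bounded variation.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.4]{GGJJ} the flux is strictly convex and superlinear, $f(0)=f'(0)=0$, and $f'(a)-f'(b)\leq C(a-b)^q$ for $-r<b<0<a<r$, where $q>1$. Letting $b\to0$ gives \textup{(H)} with $p=q$. The conclusion there, $u(\cdot,t)\notin BV^\sigma_{loc}$ for all $\sigma>1/q$ and $t>0$, therefore follows from Theorem \ref{thm:general}.
\end{remark}

The data will be a train of boxes. They lie on one side of the degenerate state, as in \cite{GJ}, and their sizes are taken from \cite{GGJJ}. All waves move to the right, so we let the boxes accumulate at the left end, where the large ones cannot reach the small ones. The following standard estimates replace any description of the waves.

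\begin{lemma}\label{lem:box}
Assume \textup{(H)}. Let $v_0\in BV(\R)$ vanish outside $[a,b]$ and satisfy $0\leq v_0\leq h$. Fix $T>0$, and put $E=\max_{[0,T]}e^\beta$ and $\lambda=\max_{[0,Eh]}f'$. For $0\leq t\leq T$, the entropy solution $v$ satisfies
\[
0\leq v(\cdot,t)\leq Eh,\qquad TVv(\cdot,t)\leq E\,TVv_0,\qquad\int_\R v(x,t)\,dx=e^{\beta(t)}\int_\R v_0\,dx,
\]
and $v(\cdot,t)$ vanishes outside $[a,b+\lambda t]$.
\end{lemma}

\begin{proof}
Use \eqref{comparison} to compare $v$ with the solutions $0$ and $he^{\beta(t)}$, and with its own translates in $x$. This gives the first two bounds, and shows that $\rho=e^{-\beta}v\geq0$ stays bounded in $L^1(\R)$. By \eqref{eq},
\[
\pa_t\rho+\pa_x(c\rho)=0,\qquad c=\int_0^1f'(\theta v)\,d\theta\in[0,\lambda].
\]
Hence, for $\mu\in\R$ and any smooth $\chi$ with $\chi$ and $\chi'$ bounded,
\[
\frac{d}{dt}\int_\R\rho\,\chi(x-\mu t)\,dx=\int_\R(c-\mu)\,\rho\,\chi'(x-\mu t)\,dx.
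\]
The choice $\chi=1$ gives the mass. For the support, first take $\mu=0$ and $\chi$ non-increasing with zero set $[a,\infty)$. Then take $\mu=\lambda$ and $\chi$ non-decreasing with zero set $(-\infty,b]$. In both cases the integral on the left is non-negative, non-increasing in $t$ and initially zero, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
With $\ell_n$ as in \eqref{lengths}, let
\[
b_n=2\sum_{k\geq n}\ell_k,\qquad J_n=(b_{n+1},b_n),\qquad h_n=\delta\Big(\frac{\ell_n}{\log(n+1)}\Big)^s,
\]
where $\delta>0$ is so small that all $h_n\leq r$. Let $v_n$ be the entropy solution whose initial data equal $h_n$ on the left half of $J_n$ and $0$ elsewhere. Set $u_0=\sum_nv_n(\cdot,0)$.

Fix $T>0$. For large $n$, the speed that Lemma \ref{lem:box} assigns to $v_n$ satisfies $\lambda_n\leq C(Eh_n)^p=o(\ell_n)$. Choose $N\geq2$ such that $\lambda_nT<\ell_n$ for $n\geq N$. For these $n$ and for $t\leq T$, the function $v_n(\cdot,t)$ vanishes outside $J_n$, and also near the right end of $J_n$. By the same lemma, the entropy solution $w$ with the $BV$ data $\sum_{n<N}v_n(\cdot,0)$ vanishes for $x<b_N$. Lemma \ref{lem:sum} and uniqueness yield
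\[
u=w+\sum_{n\geq N}v_n\quad\text{on }\R\times[0,T].
\]
Let $t\leq T$. Then $u(\cdot,t)$ is non-negative and compactly supported. Since the supports do not overlap, Lemma \ref{lem:box} gives
\[
TV\big(u(\cdot,t)^p\big)\leq TV\big(w(\cdot,t)^p\big)+2p\sum_{n\geq N}(Eh_n)^p<\infty,
\]
so $TV^su(\cdot,t)<\infty$ by \eqref{upper}. On the other hand, for $n\geq N$ the function $u(\cdot,t)$ has mean value $e^{\beta(t)}h_n/2$ on $J_n$ and vanishes on a subinterval. Its oscillation on $J_n$ is therefore at least this mean value. As $h_n=\delta\,(n\log^3(n+1))^{-s}$, estimate \eqref{lower} gives
\[
TV^{s+\e}u(\cdot,t)\geq\sum_{n\geq N}\big(e^{\beta(t)}h_n/2\big)^{1/(s+\e)}=\infty.
\]
The data $u_0$ do not depend on $T$, which is arbitrary.
\end{proof}

\section{Scalar multi-D conservation laws}\label{sec:mD}

Let $F\in C^\infty(\R,\R^m)$, and consider
\begin{equation}\label{multiD}
\pa_tU+\operatorname{div}_XF(U)=0\quad\text{for }X\in\R^m,\ t>0.
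\end{equation}
We keep the definitions used in \cite{GGJJ}.

\begin{definition}
The degeneracy of $F$ on $[a,b]$, where $a<b$, is
\[
d_F=\sup_{U\in[a,b]}\inf\big\{k\geq1:\ F''(U),\dots,F^{(k+1)}(U)\text{ span }\R^m\big\}.
\]
A function is in $BV^\sigma_{loc}(\R^m)$ if it equals $L\circ V$ a.e., with $L:\R\to\R$ H\"older continuous of exponent $\sigma$ and $V\in BV_{loc}(\R^m)$.
\end{definition}

The next statement is proved in \cite[Corollary 4.1]{GGJJ} for odd $p$, and a remark there anticipates that the restriction can be lifted. Failure of Sobolev regularity above the exponent $1/p<1$ is shown in \cite{GJ} for either parity. Like those papers, we use a planar wave.

\begin{corollary}
Suppose that $d_F=p<\infty$, and let $s=1/p$. Then \eqref{multiD} has an entropy solution with values in $[a,b]$ such that $U(\cdot,t)\in BV^s_{loc}(\R^m)$ and $U(\cdot,t)\notin BV^{s+\e}_{loc}(\R^m)$ for all $t\geq0$ and $\e>0$.
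\end{corollary}

\begin{proof}
Let $\bar U$ attain the supremum defining $d_F$. There is a unit vector $\xi$ orthogonal to $F^{(k)}(\bar U)$ for $2\leq k\leq p$, and then $\xi\cdot F^{(p+1)}(\bar U)\neq0$. Choose $\omega=\pm1$ so that $\bar U+\omega u\in[a,b]$ for small $u\geq0$, and put
\[
\mu=\xi\cdot F'(\bar U),\qquad f(u)=\omega\,\xi\cdot F(\bar U+\omega u)-\mu u.
\]
Then $f'(u)=\kappa u^p+O(u^{p+1})$ with $\kappa\neq0$. Replacing $\xi$ by $-\xi$ if necessary, we may assume $\kappa>0$. Take $r>0$ small and replace $f$ on $[r,\infty)$ by its tangent line at $r$, so that (H) holds. The solution $u$ of Theorem \ref{thm:general} with $\alpha\equiv0$ takes values in $[0,r]$, where $f$ is unchanged. A linear change of variables in the entropy inequalities shows that
\[
U(X,t)=\bar U+\omega\,u(\xi\cdot X-\mu t,t)
\]
is an entropy solution of \eqref{multiD}.

The choices $L(z)=\bar U+\omega|z|^s$ and $V(X)=u(\xi\cdot X-\mu t,t)^p$ show that $U(\cdot,t)\in BV^s_{loc}$. Suppose that $U(\cdot,t)=L\circ V$ with $L$ of H\"older exponent $s+\e$ and $V\in BV_{loc}(\R^m)$. The restriction of $V$ to almost every line parallel to $\xi$ is in $BV_{loc}(\R)$ \cite[Section 3.11]{AFP}. Since $u(\cdot,t)$ has compact support, this gives $TV^{s+\e}u(\cdot,t)<\infty$, contradicting \eqref{sharp}.
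\end{proof}

\end{document}
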